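\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\eqd}{\overset{d}{=}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Mismatched inference at growing rank:\\ a spin glass with sublinearly many Mattis interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A receiver who fits a rank-$M$ Ising model to an $N\times N$ spiked Wigner matrix of rank $K$ samples from a vector spin glass with Mattis interaction. We compute its pressure at all temperatures when $M$ and $K$ grow at any rate $o(N)$, for symmetric i.i.d.\ signals with a finite fourth moment. For $M\le K$ the limit is a scalar Parisi formula, optimized over linear combinations of the signal columns. For $M>K$ it is a supremum of fixed-rank limits. The rank-one formula of Camilli, Contucci and Mingione survives for Gaussian and binary signals. It fails in general: sparse Gaussian signals, for instance, behave as if they were Gaussian. We also obtain the Mean Square Error, and show that the condition $o(N)$ cannot be relaxed.
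\end{abstract}

\section{Introduction}

The posterior distribution of a spiked matrix model is the Gibbs measure of a mean-field disordered system. When the receiver knows the law of the signal, the Nishimori identities hold and the mutual information has a replica symmetric formula \cite{LM}. When the prior is wrong these identities are lost and replica symmetry may break. Camilli, Contucci and Mingione \cite{CCM} solved this problem for a rank-one signal and a receiver who uses Ising spins. They identified the posterior with a Sherrington--Kirkpatrick (SK) model with Mattis interaction, and expressed its pressure through the Parisi formula and a one-dimensional optimization, extending the ferromagnetic case of \cite{ChenF}.

Guionnet, Ko, Krzakala and Zdeborov\'a \cite{GKKZ} then treated general priors and noise channels in rank one. Chen and Issa \cite{CI} obtained a Parisi-type formula for vector spins with general Mattis interactions, which covers every fixed rank. Growing ranks have been studied where additional structure is available. In the matched setting the rank-one formula was conjectured to hold at sublinear rank \cite{PBM}, and was proved in \cite{BKR} for sufficiently slow growth. For spherical spins, rotational invariance gives access to all sublinear ranks \cite{HK}. We know of no earlier rigorous solution of a mismatched model in which the rank of a discrete prior diverges.

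Here we extend the variational principle of \cite{CCM} to all ranks $M,K=o(N)$, including the phase with broken replica symmetry. The answer is not always the rank-one formula, because each column of the estimator may align with a mixture of signal columns.

The main difficulty is the lower bound. The $M$ columns feel the same noise, and the likelihood penalizes their mutual overlaps. The penalty is negligible only if the mean square overlap is $o(1/M)$, which may be nearly as small as $1/N$. The known families of almost orthogonal low-energy states \cite{Chat,CHL}, and the orthogonal replicas of \cite{Subag}, do not give this precision. We start from Chatterjee's argument for disorder chaos \cite{Chat}. We then show that flipping a small fraction of the spins turns a chaotic Gibbs measure into one whose covariance matrix is flat enough.

The model and the results are in Section 2, and their inferential meaning is in Section 3. Section 4 gives the proofs. Section 5 describes the dependence on the two ranks and proves that the sublinear range is optimal. Section 6 lists what remains open.

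\section{Definitions and Main Results}

We write $A\cdot B$ for the entrywise scalar product of vectors or matrices, $|A|$ for the associated norm, and $\|A\|$ for the operator norm. A configuration is a matrix $\sigma\in\Sigma_{N,M}=\{\pm1\}^{N\times M}$ with columns $\sigma^1,\dots,\sigma^M$. The disorder consists of an $N\times N$ matrix $Z$ of i.i.d.\ standard Gaussians $z_{ij}$ and an independent $N\times K$ matrix $\xi$ with columns $\xi^1,\dots,\xi^K$. Throughout, the entries of $\xi$ are i.i.d.\ with a \emph{symmetric} law $P_\xi$ of variance $a>0$ and finite fourth moment. Set
\[
X_Z(\tau)=\frac1{\sqrt{2N}}\sum_{i,j=1}^Nz_{ij}\tau_i\tau_j,\qquad
U(\sigma)=\frac1{4N}\sum_{\alpha\ne\gamma}(\sigma^\alpha\cdot\sigma^\gamma)^2=\frac{|\sigma\tp\sigma|^2}{4N}-\frac{NM}4 .
\]
For $\mu,\nu,\kappa>0$, $\lambda\in\R$ and $\beta=\sqrt\mu$, the Hamiltonian is defined by
\begin{equation}\label{ham}
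-H_N(\sigma)=\beta\sum_{\alpha=1}^MX_Z(\sigma^\alpha)+\frac{\nu}{2N}|\xi\tp\sigma|^2+\lambda\sum_{\alpha\le M\wedge K}\xi^\alpha\cdot\sigma^\alpha-\kappa U(\sigma).
\end{equation}
For $M=K=1$ this is the model of \cite{CCM}. The inference problem corresponds to $\nu=\kappa=\mu$ and $\lambda=0$. We denote the Gibbs average by $\langle\cdot\rangle$, and put
\[
\cZ_N=\sum_{\sigma}e^{-H_N(\sigma)},\qquad p_N(M,K)=\frac{\log \cZ_N}{NM},\qquad \bar p_N(M,K)=\E p_N(M,K).
\]

For a probability measure $\chi$ on $[0,1]$, let $\Phi_\chi$ solve the Parisi equation
\[
\partial_s\Phi_\chi+\frac{\beta^2}{2}\Big(\partial_y^2\Phi_\chi+\chi([0,s])(\partial_y\Phi_\chi)^2\Big)=0,\qquad\Phi_\chi(1,y)=\log\cosh y .
\]
For a square integrable random variable $h$, set
\begin{equation}\label{parisi}
\cP(\beta;h)=\min_\chi\Big\{\log2+\E\Phi_\chi(0,h)-\frac{\beta^2}2\int_0^1q\,\chi([0,q])\,dq\Big\}.
\end{equation}
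The Parisi formula \cite{Gue,Tal06,TalB} states that $\cP(\beta;h)$ is the limit of
\[
\frac1N\,\E\log\sum_{\tau\in\{\pm1\}^N}\exp\Big(\beta X_Z(\tau)+\sum_ih_i\tau_i\Big),
\]
where the $h_i$ are i.i.d.\ copies of $h$. In particular $|\cP(\beta;h)-\cP(\beta;h')|\le\E|h-h'|$. The minimizer in \eqref{parisi} is unique \cite{AC} and is called the Parisi measure.

Let $\eta_1,\eta_2,\dots$ be i.i.d.\ with law $P_\xi$. For a finitely supported real sequence $v$, define
\begin{equation}\label{phi}
\varphi(v)=-\frac{\nu|v|^2}2+\cP\Big(\beta;\ \lambda\eta_1+\nu\sum_{j}v_j\eta_j\Big).
\end{equation}
Theorem 1 of \cite{CCM} says that $\bar p_N(1,1)\to\sup_{x\in\R}\varphi(xe_1)$. From now on $M\ge1$ and $K\ge0$ may depend on $N$.

\begin{theorem}[Variational solution]\label{T1}
If $M\le K$, $K\to\infty$ and $K=o(N)$, then
\[
p_N(M,K)\xrightarrow{\;L^2\;}\sup_v\varphi(v).
\]
The condition $K\to\infty$ can be dropped when $\sup_v\varphi(v)=\sup_x\varphi(xe_1)$.
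\end{theorem}

The limit depends neither on $\kappa$ nor on the ratio of the ranks. The next theorem also covers a receiver who overestimates the rank. Let $\kappa=\mu$ and $\lambda=0$, and for fixed $m,k$ write
\[
f(m,k)=\lim_{N\to\infty}\bar p_N(m,k).
\]
This limit exists by Proposition \ref{upper} below. For bounded signals it is given by the Parisi-type formula of \cite{CI}, which our proofs do not use.

\begin{theorem}[All sublinear ranks]\label{T2}
Let $\kappa=\mu$, $\lambda=0$ and $M+K=o(N)$. Then $\bar p_N(M,K)-f(M,K)\to0$. If moreover $M\to\infty$ and $K/M\to\rho\in[0,\infty)$, then
\[
p_N(M,K)\xrightarrow{\;L^2\;}F(\rho):=\sup\{f(m,k):\ m\ge1,\ 0\le k\le\rho m\}.
\]
One has $F(0)=\cP(\beta;0)$, and $F(\rho)=\sup_v\varphi(v)$ for $\rho\ge1$.
\end{theorem}

\subsection{Gaussian, binary and sparse signals}

For several families of signals the supremum in Theorem \ref{T1} is one-dimensional. Let $\lambda=0$. For a non-zero, symmetric, square integrable variable $\eta$, the rank-one potential is
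\[
\psi_\eta(x)=-\frac{\nu x^2}2+\cP(\beta;\nu x\eta).
\]

\begin{proposition}\label{P3}
Let $\lambda=0$, $\eta\sim P_\xi$ and $g\sim\mathcal N(0,a)$.
\begin{enumerate}
\item The even function $\psi_\eta$ has a unique maximum point $\bar x_\eta$ in $[0,\infty)$.
\item If $P_\xi$ is Gaussian, or uniform on $\{\pm\sqrt a\}$, then $\sup\varphi=\max\psi_\eta$.
\item If $\eta\eqd\sqrt S\,g$, where $S\ge0$ is independent of $g$ and $\E S=1$, then $\sup\varphi=\max\psi_g$. If in addition $S$ is not constant and $\bar x_g>0$, then $\sup\varphi>\max\psi_\eta$.
\end{enumerate}
\end{proposition}

Case 3 includes the Gauss--Bernoulli and Laplace laws. The condition $\bar x_g>0$ holds, for example, when $\nu a/\pi>\log2+\mu/4$, because $\cP(\beta;h)\ge\E|h|$ and $\cP(\beta;0)\le\log2+\mu/4$. For such signals the rank-one formula is false at large rank. The competition between pure and mixed directions has a classical analogue in the Hopfield model with general pattern laws \cite{AGS}.

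\section{The Mismatched Setting at Growing Rank}

The receiver observes
\[
Y=\sqrt{\frac\mu{2N}}\,\xi\xi\tp+Z
\]
and believes that the factor $\xi$ is uniform on $\Sigma_{N,M}$. Both the law of the entries and the rank may thus be wrong. Since $\xi$ can be rescaled, an error in the signal strength is included as well. Expanding the square in the Gaussian likelihood gives
\begin{equation}\label{lik}
\sqrt{\frac\mu{2N}}\,Y\cdot\sigma\sigma\tp-\frac{\mu}{4N}|\sigma\sigma\tp|^2=-H_N(\sigma)-\frac{\mu NM}4,\qquad \nu=\kappa=\mu,\quad\lambda=0 .
\end{equation}
The receiver's posterior is therefore the Gibbs measure of \eqref{ham}. The term $U$, which vanishes in rank one, comes from the likelihood. The cross entropy between the true law of $Y$ and the law assumed by the receiver is
\[
\frac{N^2}2\log(2\pi e)+\frac{\mu}{4N}\E|\xi\xi\tp|^2+NM\Big(\log2+\frac\mu4-\bar p_N(M,K)\Big).
\]
The Mean Square Error of the posterior mean, per column of the estimator, is
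\[
\mathrm{MSE}_N=\frac1{N^2M}\,\E\big|\xi\xi\tp-\langle\sigma\sigma\tp\rangle\big|^2 .
\]
Write $p(\mu,\nu)=\sup\varphi$ at $\lambda=0$.

\begin{corollary}\label{C4}
Suppose that the hypotheses of Theorem \ref{T1} hold and $K/M\to\rho\in[1,\infty)$. If $p$ has both partial derivatives at $(\mu,\mu)$, then
\[
\lim_{N\to\infty}\mathrm{MSE}_N=\rho a^2+1-4\,\partial_\mu p-4\,\partial_\nu p .
\]
In cases 2 and 3 of Proposition \ref{P3} these derivatives exist for every $\mu>0$, and
\[
\lim_{N\to\infty}\mathrm{MSE}_N=\rho a^2-2\bar x^2+\int q^2\,d\chi^*(q).
\]
In case 2, $\bar x=\bar x_\eta$ and $\chi^*$ is the Parisi measure for the field $\mu\bar x\eta$. In case 3, $\eta$ is replaced by $g$.
\end{corollary}

\section{Proofs}

We first prove an upper bound by fixed-rank pressures, and then a lower bound that glues together blocks of bounded width. The theorems follow by choosing the blocks. We always assume $M,K\le N$. Constants $C$ do not depend on $N,M,K$.

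\subsection{Tools}

If $A$ is an $N\times K$ matrix with i.i.d.\ symmetric entries, then
\begin{equation}\label{norm}
\E\|A\|^4\le CN^2\,\E A_{11}^4 .
\end{equation}
This follows from Lata\l a's bound $\E\|A\|\le C\sqrt N(\E A_{11}^4)^{1/4}$ \cite{Lat} and the Hoffmann-J\o rgensen inequality $\E\|A\|^4\le C(\E\|A\|)^4+C\,\E\max_{ij}A_{ij}^4$ \cite[Chapter 6]{LT}.

We use two standard concentration facts \cite{BLM}. Consider a convex function of independent variables, each standard Gaussian or uniformly bounded. Its variance is at most $C$ times the mean square of its gradient. If it is $L$-Lipschitz, it is sub-Gaussian around its mean with variance proxy $CL^2$.

For $t\in(0,1)$ and independent copies $Z_\ell$ of $Z$, put $Z^\ell=\sqrt t\,Z+\sqrt{1-t}\,Z_\ell$. Two of these matrices have entrywise correlation $t$. Since $\E\|Z\|\le2\sqrt N$,
\begin{equation}\label{decor}
\E\max_{\tau\in\{\pm1\}^N}|X_Z(\tau)-X_{Z^\ell}(\tau)|\le\sqrt{N/2}\;\E\|Z-Z^\ell\|\le2N\sqrt{1-t}.
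\end{equation}

\begin{lemma}[A priori bounds]\label{apriori}
Let $\Lambda=\beta\|Z\|/\sqrt{2N}+\nu\|\xi\|^2/(2N)+|\lambda|\,\|\xi\|/\sqrt N$.
\begin{enumerate}
\item[(a)] $|p_N|\le\log2+\Lambda+\kappa/4$ and $\langle|\sigma\tp\sigma|^2\rangle\le(2+8\Lambda/\kappa)N^2M$.
\item[(b)] Replacing each $\xi_{ij}$ by $\xi_{ij}\mathbf 1\{|\xi_{ij}|\le r\}$ changes $p_N$ in $L^2$ by a quantity that vanishes as $r\to\infty$, uniformly in $N,M,K$.
\item[(c)] $\operatorname{Var}p_N\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|H_N-\kappa U|\le NM\Lambda$, and the uniform average of $U$ is $M(M-1)/4$. By Jensen's inequality and the Gibbs variational principle,
\[
-NM\Lambda-\frac{\kappa M^2}4\le\log\cZ_N-NM\log 2\le NM\Lambda-\kappa\langle U\rangle .
\]
This gives (a). If $\xi'$ is the truncated matrix, the change in $p_N$ is at most
\[
\frac{\nu}{2N}\|\xi-\xi'\|\,(\|\xi\|+\|\xi'\|)+\frac{|\lambda|}{\sqrt N}\|\xi-\xi'\|,
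\]
so (b) follows from \eqref{norm}. For (c) we may then assume that $P_\xi$ is bounded. The function $\log\cZ_N$ is convex in $(Z,\xi)$, and its gradient has norm at most $\beta M\sqrt N+\nu M\|\xi\|+|\lambda|\sqrt{NM}$. Hence $\operatorname{Var}p_N\le C/N$.
\end{proof}

The upper bound combines the interpolation of Guerra and Toninelli \cite{GT} with a covering argument, of the kind used for the Hopfield model with $o(N)$ patterns \cite{BGP}.

\begin{proposition}[Upper bound]\label{upper}
Suppose that $\kappa=\mu$ or $M=1$. For fixed ranks, $f(M,K)=\lim_N\bar p_N(M,K)$ exists, and $f(1,K)=\sup_{v\in\R^K}\varphi(v)$ for $K\ge1$. If $M+K=o(N)$, then
\[
\bar p_N(M,K)\le f(M,K)+o(1).
\]
\end{proposition}

\begin{proof}
When $M=1$ we have $U=0$, so we may always take $\kappa=\mu$. We may also take $P_\xi$ bounded. For the pressures this is Lemma \ref{apriori}(b). For $\sup\varphi$, the Lipschitz property of $\cP$ restricts the supremum to a bounded set of $v$, on which the effect of truncation is uniformly small.

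For $W\in\R^{K\times M}$ we have
\begin{equation}\label{lin}
\frac\nu{2N}|\xi\tp\sigma|^2=\nu\,W\cdot\xi\tp\sigma-\frac{\nu N}2|W|^2+\frac{\nu N}2\Big|W-\frac{\xi\tp\sigma}N\Big|^2 .
\end{equation}
Let $\cH_W$ be $-H_N$ with the last term of \eqref{lin} removed, and let $g_N(W)$ be its quenched pressure per spin. Then $g_N(W)\le\bar p_N$. The external field in $\cH_W$ has i.i.d.\ rows.

\smallskip\noindent\emph{Superadditivity.} Split the rows into groups of sizes $N_1,N_2$. By convexity,
\[
\Delta(\sigma,\tau)=\frac{|\sigma_{(1)}\tp\tau_{(1)}|^2}{N_1}+\frac{|\sigma_{(2)}\tp\tau_{(2)}|^2}{N_2}-\frac{|\sigma\tp\tau|^2}N\ge0 .
\]
Interpolate from the two independent subsystems to the whole system, with weights $\sqrt{1-s},\sqrt s$ on the Gaussian terms and $1-s,s$ on the penalties. The Gaussian terms contribute $\frac\mu4\E\langle\Delta(\sigma,\tau)-\Delta(\sigma,\sigma)\rangle$ to the derivative of the expected log-partition function, where $\sigma,\tau$ are replicas. The penalties contribute $\frac\mu4\E\langle\Delta(\sigma,\sigma)\rangle$. The sum is non-negative, so $Ng_N(W)$ is superadditive. Consequently $g_N(W)\le g_\infty(W):=\lim_ng_n(W)$, and for fixed ranks
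\begin{equation}\label{ftilde}
\tilde f(M,K):=\sup_Wg_\infty(W)\le\liminf_n\bar p_n(M,K).
\end{equation}

\smallskip\noindent\emph{Covering.} Choose $C_0$ so that $\Omega=\{\|Z\|,\|\xi\|\le C_0\sqrt N\}$ has probability at least $1-2e^{-N}$. By Lemma \ref{apriori}(a), $\Omega^c$ contributes $o(1)$ to $\bar p_N$. By the same lemma and Markov's inequality, there is $C_1$ such that, on $\Omega$, the deterministic set
\[
\mathcal S=\{\sigma:|\sigma\tp\sigma|^2\le C_1N^2M\}
\]
has Gibbs mass at least $1/2$. On $\Omega$ we have $0\preceq\sigma\tp\xi\xi\tp\sigma\preceq C_0^2N\sigma\tp\sigma$. Thus, for $\sigma\in\mathcal S$, the matrix $\xi\tp\sigma/N$ belongs to
\[
\mathcal W=\big\{W:\ |W|^2\le C_0^2M,\ \ |W\tp W|\le C_0^2\sqrt{C_1M}\big\}.
\]
Let $\mathcal N\subset\mathcal W$ be an $\varepsilon\sqrt M$-net of cardinality at most $(1+2C_0/\varepsilon)^{KM}$. Put $Y_W=\log\sum_{\sigma\in\mathcal S}e^{\cH_W(\sigma)}$. By \eqref{lin}, on $\Omega$,
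\[
\log\cZ_N\le\log(2|\mathcal N|)+\frac{\nu NM\varepsilon^2}2+\max_{W\in\mathcal N}Y_W .
\]
Each $Y_W$ is convex in $(Z,\xi)$. Its squared Lipschitz constant is at most $CNM$, because for $\sigma\in\mathcal S$ and $W\in\mathcal W$,
\[
|\sigma\sigma\tp|^2/N\le C_1NM,\qquad|\sigma W\tp|^2\le|\sigma\tp\sigma|\,|W\tp W|\le CNM,\qquad|\sigma|^2=NM .
\]
Sub-Gaussian concentration therefore gives
\[
\E\max_{W\in\mathcal N}|Y_W-\E Y_W|\le C\sqrt{NM\log(2|\mathcal N|)}=o(NM),
\]
since $K=o(N)$. Also $\E Y_W\le NMg_N(W)\le NM\tilde f(M,K)$. Letting $\varepsilon\to0$ after $N\to\infty$, we get $\bar p_N\le\tilde f(M,K)+o(1)$.

For fixed ranks, this and \eqref{ftilde} show that $f$ exists and equals $\tilde f$. For $M=1$, the Parisi formula gives $g_\infty=\varphi$.
\end{proof}

We turn to the lower bound. A \emph{block potential of width $m$} is an integrable random function $V:\Sigma_{N,m}\to\R$, independent of the Gaussian disorder, with two properties:
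\begin{enumerate}
\item[(V1)] For each diagonal sign matrix $D$, the process $(V(D\tau))_\tau$ has the law of $(V(\tau))_\tau$.
\item[(V2)] $|V(\tau)-V(\tau')|\le\Gamma\sqrt N\,|\tau-\tau'|$ for a random variable $\Gamma$ with $\E\Gamma^2\le C$.
\end{enumerate}
Write $\cH_{Z,V}(\tau)=\beta\sum_{\alpha\le m}X_Z(\tau^\alpha)+V(\tau)$, and let $G_{Z,V}\propto e^{\cH_{Z,V}}$ be the Gibbs measure. Set
\[
Q(\sigma,\tau)=\frac{|\sigma\tp\tau|^2}{m^2N^2}=\frac{\sigma\sigma\tp}{mN}\cdot\frac{\tau\tau\tp}{mN}\in[0,1].
\]

The next lemma follows the scheme of Chatterjee \cite{Chat}. Its first step is Lata\l a's interpolation, as presented in \cite[Section 1.4]{TalB}. We need it for blocks, and for moments of order proportional to $N$.

\begin{lemma}[Disorder chaos]\label{chaos}
Let $V^1,V^2$ be independent copies of a block potential, and let $Z^1,Z^2$ have correlation $t\in(0,1)$. Denote by $\langle\cdot\rangle_t$ the average under $G_{Z^1,V^1}\otimes G_{Z^2,V^2}$. There is $\theta=\theta(t,m,\beta)\in(0,1]$ such that
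\[
\E\langle Q^n\rangle_t\le(16n/N)^{\theta n}\qquad\text{for all }n\ge1 .
\]
\end{lemma}

\begin{proof}
For $c\ge0$ let $u(t,c)=\E\langle e^{cNQ}\rangle_t$. Gaussian integration by parts gives
\[
\partial_tu=\frac{\beta^2m^2N}2\,\E\Big\langle e^{cNQ(\sigma,\tau)}\big[Q(\sigma,\tau)-Q(\sigma',\tau)-Q(\sigma,\tau')+Q(\sigma',\tau')\big]\Big\rangle_t,
\]
where $(\sigma',\tau')$ is a replica of $(\sigma,\tau)$. Discard the negative terms and use $\langle e^{cNQ}\rangle\langle Q\rangle\le\langle Qe^{cNQ}\rangle$. This yields $\partial_tu\le\beta^2m^2\partial_cu$, hence $u(t,c)\le u(0,c+\beta^2m^2t)$.

At $t=0$ the configurations $\sigma,\tau$ are independent after averaging over the disorder. By (V1) and $DZD\eqd Z$, their laws are invariant under sign changes of rows. Each overlap $q=\sigma^\alpha\cdot\tau^\gamma/N$ is then distributed as a mean of $N$ independent signs, so $\E e^{Nq^2/4}\le\sqrt2$. Since $Q$ is the average of the $m^2$ squared overlaps, convexity gives $u(0,1/4)\le\sqrt2$. With $t_0=\min\{t,(8\beta^2m^2)^{-1}\}$ we obtain $u(t_0,1/8)\le\sqrt2$, and
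\[
\E\langle Q^n\rangle_{t_0}\le\sqrt2\,n!\,(8/N)^n\le(16n/N)^n .
\]

Finally, $\E\langle Q^n\rangle_t=\E[T(Z^1)\cdot T(Z^2)]$, where $T(Z)=\E_V\int(\sigma\sigma\tp/(mN))^{\otimes n}\,dG_{Z,V}$ has norm at most $1$. Expanding $T$ in Hermite polynomials gives $\E\langle Q^n\rangle_t=\sum_jc_jt^j$ with $c_j\ge0$ and $\sum_jc_j\le1$. Put $\theta=\log t/\log t_0$. H\"older's inequality gives $\sum_jc_jt^j\le(\sum_jc_jt_0^j)^\theta$, which is the claim.
\end{proof}

The following deterministic statement is the key step. It converts smallness of a high moment of the overlap into a bound on the covariance matrix. We write $d_H$ for the Hamming distance.

\begin{lemma}[Flattening the covariance]\label{flat}
Let $\pi$ be a probability measure on $\Sigma_{N,m}$, and let $1\le d\le N$ and $n\ge1$ be integers. Put
\[
b=\Big(\frac{eN}d\Big)^{d/(2n)}\Big(\iint Q^n\,d\pi\,d\pi\Big)^{1/(4n)}.
\]
There is a Markov kernel $\mathsf T$ on $\Sigma_{N,m}$ such that, for $\sigma\sim\pi$ and $\hat\sigma\sim\mathsf T(\sigma,\cdot)$,
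\begin{equation}\label{flateq}
\E\,d_H(\sigma,\hat\sigma)\le m^{3/2}Nb,\qquad\big|\E\,\hat\sigma\hat\sigma\tp\big|^2\le\frac{2m^2N^2}d .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a small family of test sets.} Fix a $d$-dimensional subspace $\mathcal E\subset\R^N$. Let $\mathcal A$ be the family of sets $\{i:u_i>1\}$ with $u\in\mathcal E$. By shrinking $u$ slightly, each of these sets is realized in an open cell of the arrangement of the hyperplanes $\{u_i=1\}$ in $\mathcal E$. Hence $|\mathcal A|\le\sum_{j\le d}\binom Nj\le(eN/d)^d$.

Let $T=\int(\sigma\sigma\tp/(mN))^{\otimes n}d\pi$, so that $|T|^2=\iint Q^n\,d\pi\,d\pi$. For $w\in\R^N$ with $|w|^2\le N$,
\[
\int\Big(\frac{|\sigma\tp w|^2}{mN^2}\Big)^nd\pi=T\cdot\Big(\frac{ww\tp}N\Big)^{\otimes n}\le|T| .
\]
Summing over $w=\mathbf 1_A$ and using Jensen's inequality, we get
\begin{equation}\label{disc}
\int\max_{A\in\mathcal A}|\sigma\tp\mathbf 1_A|\,d\pi\le\sqrt m\,N\,(|\mathcal A|\,|T|)^{1/(2n)}\le\sqrt m\,Nb .
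\end{equation}

\emph{Step 2: moving a column into $\mathcal E^\perp$.} Let $\tau\in\{\pm1\}^N$. Linear programming duality gives
\[
\max_{y\in[-1,1]^N\cap\mathcal E^\perp}\tau\cdot y=\min_{u\in\mathcal E}\sum_i|1-\tau_iu_i| .
\]
The projection of $x\in\R$ onto $[-1,1]$ is $\operatorname{clip}(x)=\int_0^1(\mathbf 1\{x>r\}-\mathbf 1\{-x>r\})\,dr$. This function is odd and satisfies $|1-x|\ge1-\operatorname{clip}(x)$. For $u\in\mathcal E$ and $r>0$, the sets $\{i:\pm u_i>r\}$ belong to $\mathcal A$. Therefore
\[
\sum_i|1-\tau_iu_i|\ge N-\sum_i\tau_i\operatorname{clip}(u_i)\ge N-2\max_{A\in\mathcal A}|\tau\cdot\mathbf 1_A| .
\]
Choose a maximizer $y=y(\tau)$, and let $\hat\tau$ have independent $\pm1$ entries with means $y_i$. Then
\[
\E\,d_H(\tau,\hat\tau)=\tfrac12(N-\tau\cdot y)\le\max_{A\in\mathcal A}|\tau\cdot\mathbf 1_A| .
\]
Doing this to every column defines a kernel $\mathsf T_{\mathcal E}$. By \eqref{disc}, it satisfies the first bound in \eqref{flateq}.

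\emph{Step 3: choosing the subspace.} The matrices $\E\hat\sigma\hat\sigma\tp$ produced by kernels that satisfy the first bound form a non-empty compact convex set. Let $B$ be its element of least norm. Then $|B|^2\le B\cdot B'$ for every $B'$ in the set.

The matrix $B$ is positive semidefinite with trace $mN$. Let $\mathcal E$ be spanned by its top $d$ eigenvectors, so that $y\tp By\le(mN/d)|y|^2$ on $\mathcal E^\perp$. Under $\mathsf T_{\mathcal E}$, each column $\tau$ satisfies
\[
\E[\hat\tau\tp B\hat\tau\mid\tau]=y\tp By+\sum_iB_{ii}(1-y_i^2)\le\frac{mN^2}d+mN\le\frac{2mN^2}d .
\]
Take for $B'$ the matrix produced by $\mathsf T_{\mathcal E}$ and sum over the $m$ columns. This gives $|B|^2\le2m^2N^2/d$, so a kernel producing $B$ has both properties.
\end{proof}

\begin{proposition}[Gluing]\label{glue}
Fix $m$, $\beta$, $\kappa$ and the constant in (V2). There is a function $\omega$ with $\omega(0+)=0$ such that the following holds. If $V_1,\dots,V_L$ are independent block potentials of widths $m_\ell\le m$, and $M=\sum_\ell m_\ell\le N$, then
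\begin{multline*}
\E\log\sum_{\tau_1,\dots,\tau_L}\exp\Big(\sum_\ell\cH_{Z,V_\ell}(\tau_\ell)-\frac\kappa{4N}\sum_{\ell\ne\ell'}|\tau_\ell\tp\tau_{\ell'}|^2\Big)\\
\ge\sum_\ell\E\log\sum_{\tau}e^{\cH_{Z,V_\ell}(\tau)}-NM\,\omega(M/N).
\end{multline*}
\end{proposition}

\begin{proof}
Fix $t\in(0,1)$ and replace $Z$ by $Z^\ell$ in the $\ell$-th block. By \eqref{decor} the left side changes by at most $2\beta NM\sqrt{1-t}$, while the sum on the right is unchanged. Write $\cH_\ell$ and $G_\ell$ for the new Hamiltonians and Gibbs measures, and let $\pi_\ell=\E[G_\ell\mid Z]$.

Let $\theta$ be the smallest exponent of Lemma \ref{chaos} among the widths up to $m$, and put
\[
d=\lceil\sqrt{MN}\,\rceil,\qquad J=\lceil4/\theta\rceil,\qquad n=Jd .
\]
For each fixed $Z$, Lemma \ref{flat} applied to $\pi_\ell$ gives a kernel $\mathsf T_\ell$ and a number $b_\ell(Z)$. The average of $\pi_\ell\otimes\pi_\ell$ over $Z$ is the law considered in Lemma \ref{chaos}. By Jensen's inequality,
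\begin{equation}\label{Eb}
\E b_\ell\le\Big(\frac{eN}d\Big)^{\theta/8}\Big(\frac{16Jd}N\Big)^{\theta/4}\le C_t\Big(\frac MN\Big)^{\theta/16}.
\end{equation}
We use $\bigotimes_\ell G_\ell\mathsf T_\ell$ as a trial measure in the Gibbs variational principle. All estimates are made conditionally on $Z$ and then averaged, so no measurable choice of kernels is required.

\smallskip\noindent\emph{Cost inside a block.} Let $\sigma\sim G_\ell$ and $\hat\sigma\sim\mathsf T_\ell(\sigma,\cdot)$, and let $D_\ell$ be their mean Hamming distance given all the disorder. Then $\E[D_\ell\mid Z]\le m^{3/2}Nb_\ell$. The Shannon entropy satisfies $\Ent(\hat\sigma)\ge\Ent(\sigma)-\Ent(\sigma\mid\hat\sigma)$. The last term is at most the entropy of the set of flipped entries. A Bernoulli variable of mean $p$ has entropy at most $2\sqrt p$, so
\[
\Ent(\sigma\mid\hat\sigma)\le2\sqrt{NmD_\ell}.
\]
The mean of $|\sigma-\hat\sigma|$ is at most $2\sqrt{D_\ell}$, and $\cH_\ell$ has Lipschitz constant at most $\Gamma_\ell\sqrt N+\beta\sqrt{2m}\,\|Z^\ell\|$. Thus
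\[
\Ent(G_\ell\mathsf T_\ell)+\int\cH_\ell\,d(G_\ell\mathsf T_\ell)\ge\log\sum_\tau e^{\cH_\ell(\tau)}-\Gamma'_\ell\sqrt{ND_\ell},
\]
where $\Gamma_\ell'=2\sqrt m+2\Gamma_\ell+2\beta\sqrt{2m/N}\,\|Z^\ell\|$ has bounded second moment. By Cauchy--Schwarz and \eqref{Eb}, the expected loss is at most $C_tN(M/N)^{\theta/32}$ per block.

\smallskip\noindent\emph{Cost between blocks.} Given $Z$, the trial configurations $\hat\sigma_\ell$ are independent with laws $\pi_\ell\mathsf T_\ell$. Put $B_\ell=\E[\hat\sigma_\ell\hat\sigma_\ell\tp\mid Z]$. By \eqref{flateq},
\[
\E\big[|\hat\sigma_\ell\tp\hat\sigma_{\ell'}|^2\,\big|\,Z\big]=B_\ell\cdot B_{\ell'}\le\frac{2m_\ell m_{\ell'}N^2}d\qquad(\ell\ne\ell').
\]
The expected penalty is therefore at most $\kappa NM^2/(2d)\le\frac\kappa2NM\sqrt{M/N}$.

The claim follows with $\omega(x)=\inf_{0<t<1}\{2\beta\sqrt{1-t}+C_tx^{\theta(t)/32}+\kappa\sqrt x/2\}$.
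\end{proof}

When $K$ is comparable to $M$, different spin columns must share signal columns, and their external fields are dependent. The last tool handles this case. Its second step is the quadratic replica coupling of \cite{GTq}.

\begin{lemma}[Dependent fields]\label{dep}
Let $(h_i,h_i')_{i\le N}$ be i.i.d.\ square integrable pairs with $(h_1,h_1')\eqd(h_1',-h_1)$. Let $Z^1,Z^2$ have correlation $t\in[0,1)$ and be independent of the fields. Denote by $\langle\cdot\rangle_t$ the average over $\sigma,\tau\in\{\pm1\}^N$ with weight
\[
\exp\big(\beta X_{Z^1}(\sigma)+h\cdot\sigma+\beta X_{Z^2}(\tau)+h'\cdot\tau\big).
\]
Then $q=\sigma\cdot\tau/N$ satisfies $\E\langle q^2\rangle_t\to0$.
\end{lemma}

\begin{proof}
\emph{Step 1: $t=0$.} For $w\in\R^N$, let $A_N(w)$ be the expected log-partition function after adding $\sum_iw_i\sigma_i\tau_i$ to the exponent. The substitution $(\sigma,\tau)\mapsto(\tau,-\sigma)$ and the hypothesis on the fields give $A_N(w)=A_N(-w)$. The Guerra--Toninelli interpolation applies to the two independent SK terms, whose variances are constant. It gives, for $u\in\R$,
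\[
2A_N(u\mathbf 1)\le A_{2N}(u\mathbf 1,-u\mathbf 1).
\]
Let $\varepsilon$ be uniform on $\{\pm1\}^{2N}$. The quantity $A_{2N}(u\varepsilon)$ depends only on the number of plus signs, and changes by at most $2|u|$ when one sign is flipped. Hence, using Jensen's inequality in $\varepsilon$ at the second step,
\[
A_{2N}(u\mathbf 1,-u\mathbf 1)\le\E_\varepsilon A_{2N}(u\varepsilon)+O(\sqrt N)\le A_{2N}(0)+2N\log\cosh u+O(\sqrt N).
\]
Since $A_N(0)/N$ converges, $N^{-1}\E\log\langle e^{uNq}\rangle_0\le u^2/2+o(1)$.

\emph{Step 2: small $t$.} Put $\Psi(t,c)=N^{-1}\E\log\langle e^{cNq^2/2}\rangle_t$. If $\mathcal U$ is a finite $\delta$-net of $[-1,1]$, then
\[
\langle e^{Nq^2/2}\rangle_0\le e^{N\delta^2/2}\sum_{u\in\mathcal U}e^{-Nu^2/2}\langle e^{uNq}\rangle_0 .
\]
Each $N^{-1}\log\langle e^{uNq}\rangle_0$ has variance $O(1/N)$ by the Efron--Stein inequality. Step 1 then gives $\limsup\Psi(0,1)\le\delta^2/2$, so $\Psi(0,1)\to0$.

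Let $\langle\cdot\rangle_{t,c}$ denote the measure tilted by $e^{cNq^2/2}$. Integration by parts gives
\[
\partial_t\Psi=\frac{\beta^2}2\,\E\big\langle q(\sigma,\tau)^2-q(\sigma,\tau')^2\big\rangle_{t,c}\le\beta^2\partial_c\Psi .
\]
For $t\le1/(2\beta^2)$ we deduce $\frac14\E\langle q^2\rangle_t\le\Psi(t,1/2)\le\Psi(0,1)\to0$.

\emph{Step 3: all $t<1$.} We have $\E\langle q^2\rangle_t=\E[N^{-1}\langle\sigma\sigma\tp\rangle\cdot N^{-1}\langle\tau\tau\tp\rangle]$, and both matrices have norm at most $1$. Expand them in Hermite polynomials of the Gaussian disorder, conditionally on the fields. By Cauchy--Schwarz, $\E\langle q^2\rangle_t=\sum_jc_{N,j}t^j$ with $\sum_j|c_{N,j}|\le1$. These power series are uniformly bounded on the unit disc and tend to zero on a real interval. By Vitali's theorem they tend to zero on the whole open disc.
\end{proof}

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}

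By Lemma \ref{apriori}(c), it is enough to consider $\bar p_N$. We use block potentials of two kinds:
\[
V(\tau)=h\cdot\tau-\kappa U(\tau)\qquad\text{and}\qquad V(\tau)=\frac\nu{2N}|\zeta\tp\tau|^2-\kappa U(\tau).
\]
Here $h$ has i.i.d.\ symmetric square integrable rows, and $\zeta$ consists of a fixed number of columns of $\xi$. Both satisfy (V1), since $U$ is invariant under sign changes of rows. They satisfy (V2) with $\Gamma=C+|h|/\sqrt N$ and $\Gamma=C+C|\zeta|^2/N$, respectively.

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Upper bound.} Dropping the penalty decouples the columns. By Proposition \ref{upper},
\[
\bar p_N(M,K)\le\bar p_N(1,K)\le\sup\varphi+o(1).
\]

\emph{Lower bound.} Fix $v\in\R^k$ and let $c=\lambda e_1+\nu v$. We must show that $\liminf\bar p_N\ge\varphi(v)$. By \eqref{lin}, it suffices to prove this for $\cH_W$ with a suitable $W$. Passing to subsequences, we may assume that $M$ is constant or that $M\to\infty$.

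If $M$ is constant, then eventually $K\ge kM$. Assign to $\sigma^\alpha$ the signal column $\xi^\alpha$ and $k-1$ further columns, with no column used twice. Let the $\alpha$-th column of $W$ equal $v$ on these coordinates and $0$ elsewhere. The spin columns then have independent fields whose entries are distributed as $\sum_jc_j\eta_j$. Proposition \ref{glue} with blocks of width one gives the claim. If $k=1$, this construction works for all $M\le K$, which proves the last sentence of the theorem.

Suppose that $M\to\infty$. We use the signed hypercube familiar from Clifford algebras and from \cite{Huang}. Put $m=2^{k-1}$ and $L=\lfloor M/m\rfloor$, and divide the first $Lm$ indices into groups of size $m$. In each group, label the spin columns by the even vertices $\alpha$ of $(\mathbb Z/2)^k$. Label the signal column with the same index by the odd vertex $\alpha+e_1$. Let $W$ be block diagonal, with non-zero entries
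\[
W_{\alpha+e_j,\alpha}=v_js_j(\alpha),\qquad s_j(\alpha)=(-1)^{\alpha_1+\dots+\alpha_{j-1}} .
\]
Then $|W|^2=Lm|v|^2$. Since $s_1=1$, the field on $\sigma^\alpha$ is
\[
h^\alpha=\sum_{j=1}^kc_js_j(\alpha)\,\xi^{\alpha+e_j},
\]
and its entries are distributed as $\sum_jc_j\eta_j$.

We claim that, in each row, $(h^\alpha,h^\gamma)\eqd(h^\gamma,-h^\alpha)$ for $\alpha\ne\gamma$. If the two vertices are at distance at least four, the fields are independent, symmetric and identically distributed, and the claim is clear. Otherwise $\gamma=\alpha+e_i+e_j$ with $i<j$, so that $s_i(\gamma)=s_i(\alpha)$ and $s_j(\gamma)=-s_j(\alpha)$. In the given row, put $x=s_i(\alpha)\xi^{\alpha+e_i}$, $y=s_j(\alpha)\xi^{\alpha+e_j}$ and $\epsilon=s_i(\alpha)s_j(\alpha)$. Then
\[
h^\alpha=c_ix+c_jy+r,\qquad h^\gamma=\epsilon(c_iy-c_jx)+r' .
\]
The variables $x,y,r,r'$ are independent and symmetric, with $x\eqd y$ and $r\eqd r'$. The map $(x,y,r,r')\mapsto(\epsilon y,-\epsilon x,r',-r)$ preserves their law and sends $(h^\alpha,h^\gamma)$ to $(h^\gamma,-h^\alpha)$. This proves the claim.

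Now consider one block, with $V(\tau)=\sum_\alpha h^\alpha\cdot\tau^\alpha-\kappa U(\tau)$. Replace $Z$ by $Z^\alpha$ in column $\alpha$, at the cost given by \eqref{decor}. Apply Jensen's inequality to $e^{-\kappa U}$ under the product of the $m$ single-column Gibbs measures. By Lemma \ref{dep} the mean of $U$ is $o(N)$. Letting $N\to\infty$ and then $t\to1$, we obtain
\[
\liminf_{N\to\infty}\frac1{Nm}\,\E\log\sum_\tau e^{\cH_{Z,V}(\tau)}\ge\cP\Big(\beta;\sum_jc_j\eta_j\Big).
\]
Different blocks use different signal columns, so their potentials are independent. Treat the fewer than $m$ remaining columns as blocks of width one, with fields $\lambda\xi^\alpha$. Their expected log-partition functions are non-negative. Proposition \ref{glue} gives
\[
\bar p_N\ge\frac{Lm}M\big(\varphi(v)-o(1)\big)-\omega(M/N),
\]
and the right side tends to $\varphi(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
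We begin with the case $M\to\infty$ and $K/M\to\rho<\infty$.

\emph{Lower bound.} Fix $k\le\rho m$. Let $L=\min\{\lfloor M/m\rfloor,\lfloor K/k\rfloor\}$, omitting the second entry if $k=0$. Then $Lm/M\to1$. Form $L$ disjoint blocks, each with $m$ spin columns and $k$ signal columns. Keep only the Mattis terms inside these blocks. The discarded terms are non-negative. Treat the remaining spin columns as blocks with $V=0$. Proposition \ref{glue} gives
\[
\bar p_N(M,K)\ge\frac{Lm}M\,\bar p_N(m,k)-\omega(M/N).
\]
Hence $\liminf\bar p_N\ge F(\rho)$.

\emph{Upper bound.} Let $K'\le K$, and let $\zeta$ consist of the last $K-K'$ columns of $\xi$. We have $|\zeta\tp\sigma|^2\le|\zeta\tp\zeta|\,|\sigma\tp\sigma|$ and $\E|\zeta\tp\zeta|^2\le C(K-K')N^2$. By Jensen's inequality, Cauchy--Schwarz and Lemma \ref{apriori}(a),
\begin{equation}\label{remove}
0\le\bar p_N(M,K)-\bar p_N(M,K')\le\frac{\nu\,\E\langle|\zeta\tp\sigma|^2\rangle}{2N^2M}\le C\sqrt{\frac{K-K'}M}.
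\end{equation}
Take $K'=\min\{K,\lfloor\rho M\rfloor\}$, so that $K-K'=o(M)$. Proposition \ref{upper} gives
\[
\bar p_N(M,K)\le f(M,K')+o(1)\le F(\rho)+o(1).
\]

Dropping the penalty shows that $f(m,0)\le f(1,0)$, so $F(0)=\cP(\beta;0)$. The value of $F$ on $[1,\infty)$ follows by comparison with Theorem \ref{T1}.

It remains to prove that $\bar p_N(M,K)-f(M,K)\to0$. Every subsequence has a further subsequence of one of three types: $(M,K)$ is constant; $M\to\infty$ and $K/M\to\rho<\infty$; or $K/M\to\infty$. In the first case the claim is the definition of $f$. In the other two, $\bar p_N(M,K)$ converges by the above or by Theorem \ref{T1}. The limit is unchanged if $N$ is replaced by any $N'\ge N$ with the same ranks. Choose $N'$ so large that $|\bar p_{N'}(M,K)-f(M,K)|\le1/N$. Then $f(M,K)$ has the same limit.
\end{proof}

\subsection{Proofs of Proposition \ref{P3} and Corollary \ref{C4}}

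\begin{proof}[Proof of Proposition \ref{P3}]
We first show that $G_\chi(s):=\Phi_\chi(0,\sqrt s)$ is strictly concave on $[0,\infty)$. This is a standard maximum principle argument, which we include for completeness.

The function $\Phi_\chi$ is even and convex in $y$. Its $y$-derivatives of positive order are bounded, continuous, and Lipschitz in time \cite{JT}. Write $\chi_s=\chi([0,s])$. The function $w=\partial_y^3\Phi_\chi$ solves
\[
\partial_sw+\frac{\beta^2}2\partial_y^2w+\beta^2\chi_s\,\partial_y\Phi_\chi\,\partial_yw+3\beta^2\chi_s\,\partial_y^2\Phi_\chi\,w=0,
\]
with $w(s,0)=0$ and $w(1,y)=-2\tanh y/\cosh^2y$. Let $dy_s=\beta^2\chi_s\partial_y\Phi_\chi(s,y_s)\,ds+\beta\,dB_s$, where $B$ is a Brownian motion and $y_0=y>0$. The Feynman--Kac formula gives
\[
w(0,y)=\E\Big[w(1,y_1)\,e^{3\beta^2\int_0^1\chi_s\partial_y^2\Phi_\chi(s,y_s)\,ds}\,\mathbf 1\Big\{\min_{s\le1}y_s>0\Big\}\Big]<0 .
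\]
So $\partial_y\Phi_\chi(0,\cdot)$ is strictly concave on $[0,\infty)$ and vanishes at $0$. Therefore $\partial_y\Phi_\chi(0,y)/y$ is strictly decreasing, which is the asserted concavity of $G_\chi$.

\emph{1.} By \eqref{parisi}, $s\mapsto\psi_\eta(\sqrt s)$ is an attained minimum of strictly concave functions, so it is strictly concave. It is continuous and tends to $-\infty$.

\emph{2.} In the Gaussian case $\varphi(v)=\psi_\eta(|v|)$. In the binary case, Jensen's inequality gives
\[
\E\, G_\chi\Big(\nu^2\Big(\sum_jv_j\eta_j\Big)^2\Big)\le G_\chi(\nu^2a|v|^2)
\]
for every $\chi$. Hence $\varphi(v)\le\psi_\eta(|v|)=\varphi(|v|e_1)$.

\emph{3.} Here $\sum_jv_j\eta_j\eqd g\,(\sum_jv_j^2S_j)^{1/2}$, with $S_j$ independent copies of $S$. Jensen's inequality, conditionally on $g$, gives $\varphi(v)\le\psi_g(|v|)$. Conversely, take $v=xk^{-1/2}(1,\dots,1)\in\R^k$. By the central limit theorem and the Lipschitz property of $\cP$, $\varphi(v)\to\psi_g(x)$ as $k\to\infty$.

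Suppose that $S$ is not constant. For $x>0$, apply strict concavity at the Parisi measure of the field $\nu xg$. This gives $\psi_\eta(x)<\psi_g(x)$. If $\bar x_g>0$, then also $\psi_\eta(0)=\psi_g(0)<\max\psi_g$ by part 1. Since $\psi_\eta$ attains its maximum, $\max\psi_\eta<\max\psi_g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
Regard $\mu,\nu,\kappa$ as independent parameters. Direct differentiation and Gaussian integration by parts give
\begin{gather*}
\partial_\nu\bar p_N=\frac{\E[\xi\xi\tp\cdot\langle\sigma\sigma\tp\rangle]}{2N^2M},\qquad
\partial_\kappa\bar p_N=\frac14-\frac{\E\langle|\sigma\tp\sigma|^2\rangle}{4N^2M},\\
\partial_\mu\bar p_N=\frac{\E\langle|\sigma\tp\sigma|^2\rangle-\E|\langle\sigma\sigma\tp\rangle|^2}{4N^2M}.
\end{gather*}
Consequently
\[
\mathrm{MSE}_N=\frac{\E|\xi\xi\tp|^2}{N^2M}+1-4(\partial_\mu+\partial_\nu+\partial_\kappa)\bar p_N .
\]
The first term tends to $\rho a^2$. The function $\bar p_N$ is convex in each of $\beta,\nu,\kappa$, so its partial derivatives converge wherever those of the limit exist. The limit does not depend on $\kappa$, which gives the first formula.

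For the second we use \cite[Corollary 2]{CCM}. It states that if $\eta$ is centered with finite fourth moment, and the maximum points of $\psi_\eta$ are only $\pm\bar x$, then
\[
\partial_\nu\max\psi_\eta=\frac{\bar x^2}2,\qquad\partial_\mu\max\psi_\eta=\frac14\Big(1-\int q^2\,d\chi^*\Big),
\]
where $\chi^*$ is the Parisi measure for the field $\nu\bar x\eta$. Proposition \ref{P3} verifies this hypothesis, and identifies $p$ with $\max\psi_\eta$ or $\max\psi_g$.
\end{proof}

\section{Phase Diagram}

Consider the inference parameters $\nu=\kappa=\mu$ and $\lambda=0$, with diverging sublinear ranks. The limit depends on the ranks only through $\rho=\lim K/M$.

For $\rho\ge1$ it equals $\sup\varphi$. If the signal is Gaussian, this is the same function of $(\mu,a)$ as in rank one. The paramagnetic, ferromagnetic and glassy regions found in \cite{CCM} thus persist at every sublinear rank. By Proposition \ref{P3}, the same diagram describes all Gaussian scale mixtures with finite fourth moment.

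For $\rho<1$, the monotonicity of $F$ and \eqref{remove} with $K'=0$ give
\[
\cP(\beta;0)\le F(\rho)\le\min\big\{\sup\varphi,\ \cP(\beta;0)+C\sqrt\rho\,\big\}.
\]
If $v=0$ maximizes $\varphi$, then $F$ is constant and equals the zero-field SK pressure. Otherwise $F$ increases from that value at $\rho=0$ to $\sup\varphi$ at $\rho=1$.

The formula stops being valid as soon as the rank is a positive fraction of $N$.

\begin{proposition}[The range is optimal]
Let $P_\xi$ be uniform on $\{\pm1\}$, $\lambda=0$ and $\nu=\kappa=\mu\le1$. If $M=K$ and $M/N\to\delta\in(0,\infty)$, then, with $r=\mu\delta/2$,
\[
\liminf_{N\to\infty}\bar p_N(M,M)\ge\sup\varphi+\frac{r-\log(1+r)}{2\delta}>\sup\varphi .
\]
\end{proposition}

\begin{proof}
Jensen's inequality in $Z$ gives $\cP(\beta;h)\le\log2+\mu/4+\E h^2/2$. Since $\mu\le1$, it follows that $\sup\varphi\le\log2+\mu/4$. The prior is now the true one, so \eqref{lik} gives
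\[
\bar p_N=\log2+\frac\mu4+\frac{\mathrm{KL}}{NM},
\]
where $\mathrm{KL}$ is the relative entropy of the law of $Y$ with respect to that of $Z$. With $r_N=\mu M/(2N)$ we have $\E|Y|^2\ge N^2(1+r_N)$. The variational formula for relative entropy, tested on $s|Y|^2$ with $s=r_N/(2+2r_N)$, gives
\[
\mathrm{KL}\ge sN^2(1+r_N)+\frac{N^2}2\log(1-2s)=\frac{N^2}2\big(r_N-\log(1+r_N)\big).\qedhere
\]
\end{proof}

\section{Conclusions and Outlooks}

The mismatched spiked Wigner model with an Ising receiver has been solved here for symmetric signals at every sublinear rank. If the receiver does not overestimate the rank, a scalar Parisi problem suffices, and the only effect of a large rank is the choice of a direction in signal space. The tool that makes this possible is Proposition \ref{glue}: up to $o(N)$ blocks can share the same noise and remain almost orthogonal at no cost in pressure.

Several questions are not answered by these arguments. For $0<\rho<1$ the limit is a supremum of fixed-rank formulas, and we do not know whether it has a simpler form. The symmetry of $P_\xi$ is used in (V1) and in the hypercube construction, so skewed signals need a separate treatment. We have not considered other priors for the receiver, or non-Gaussian noise. At linear rank the penalty is no longer negligible, and the formula needs a correction that our method does not determine.

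\end{document}
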